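\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Test vectors for unitary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields, and let $\pi$ be the base change to $GL_n(E)$ of a unitary generic representation $\sigma$ of $GL_n(F)$. Feigon, Lapid and Offen attach to $\sigma$ and to each Hermitian matrix $x$ a linear form on $\pi$ that is invariant under the unitary group of $x$. These forms are the local factors of global unitary periods, but their definition is implicit. We give a formula for them in terms of gamma factors, recursive in $n$. We then evaluate them on the essential vector of $\pi$, at diagonal matrices determined by the conductor of $\sigma$. The value, or a signed average of values when $\sigma$ and $E/F$ are both ramified, is a power of the root number of $\sigma$ times a non-zero $L$-value. There is no restriction on the ramification or on $p$. As an application we compute all the finite local factors in the unitary period of a base change newform of arbitrary level.
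\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, with quadratic character $\eta$. The group $GL_n(E)$ acts on the set $X_n$ of invertible Hermitian matrices by $x\cdot g={}^t\bar g x g$, and the stabilizer of $x$ is a unitary group $U_x$. A representation of $GL_n(E)$ is \textit{distinguished} by $U_x$ if it carries a non-zero $U_x$-invariant linear form. The relative trace formula of Jacquet and Ye ties this notion, and its global counterpart, to the quadratic \textit{base change} $\bc$ of Arthur and Clozel \cite{ac89,jac01,jac03,jac04,flo12}.

Multiplicity one fails for the pair $(GL_n(E),U_x)$. Nevertheless, the period of a cusp form over a unitary group is a product of local linear forms. This was discovered by Jacquet for $n=3$ \cite{jac01} and proved in general by Feigon, Lapid and Offen \cite{flo12}. If $\sigma$ is an irreducible unitary generic representation of $GL_n(F)$ and $\pi=\bc(\sigma)$, the local factor is a family of linear forms $\alpha^\sigma_x$, $x\in X_n$, on the Whittaker model of $\pi$, with
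\[\alpha^\sigma_{x\cdot g}=\alpha^\sigma_x\circ\pi(g).\]
We call them the \textit{local unitary periods}. They also govern the Plancherel formula for $X_n$ \cite{bp22}. They are characterized by an identity of Bessel distributions, through a transfer of test functions that is known to exist but is not explicit.

For this reason few of their values are known. At a split place they are matrix coefficients. When $E/F$ and $\sigma$ are unramified, the values on the spherical vector come from the fundamental lemma and from Hironaka's spherical functions \cite{hir99,jac04,off07}; see also \cite{mw26} on the spherical transfer. Building on such results, Lapid and Offen evaluated compact unitary periods of cusp forms that are spherical at all places \cite{lo07}. The difficulty at the other places is visible in the recent work of Ricoul on integral period relations for $GL_3$ \cite{ric26}. There $\sigma$ is allowed to ramify only at split primes, and the factors at $2$ and at the primes ramified in $E$ are left as an unknown constant. The obstacles named in \cite[\S 1.3]{ric26} are the lack of a formula for $\alpha_x^\sigma$, and of a fundamental lemma for ramified extensions and dyadic fields.

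The natural vector on which to evaluate a period is the \textit{essential vector} $W_\pi$, or newform, of \cite{jps81}. For the period over $GL_n(F)$ its value was computed in \cite{am17}, and several other periods are treated in \cite{jo21}. All of those periods are given from the start by integrals of Whittaker functions. The goal of this paper is to solve the same problem for unitary periods.

Let $n\geq 2$, let $\psi$ be a character of $F$ of conductor zero, and let $c(\sigma)$ be the conductor exponent of $\sigma$. Write
\[L(s,\sigma^\vee)=\prod_i(1-A_iq^{1/2-s})^{-1},\qquad L(s,\sigma\eta)=\prod_j(1-B_jq^{1/2-s})^{-1},\]
where $q$ is the size of the residue field of $F$, and put
\[\LL(\sigma)=\begin{cases}
L(1,\sigma^\vee\times\sigma\eta)/L(n,\eta^n)&\text{if $\sigma$ and $E/F$ are both unramified,}\\
\prod_{i,j}(1-A_iB_j)^{-1}&\text{otherwise.}
\end{cases}\]
In the second case $\LL(\sigma)$ is the value at $1$ of the Rankin--Selberg $L$-factor of the unramified parts of $\sigma^\vee$ and $\sigma\eta$, in the sense of \cite{mat13}. We set
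\[C_n=\prod_{i=1}^{n-1}\frac{L(i,\eta)}{L(i,\eta^i)}\ \text{ if $E/F$ is unramified,}\qquad C_n=1\ \text{ if $E/F$ is ramified.}\]
For $a=\diag(a_1,\dots,a_r)$ let $\chi_r(a)=\prod_i\eta(a_i)^i$. For $k\in\mathbb Z$ define
\[\ell_k^\sigma(W)=\int_{(\varpi^k\oo^\times)^{n-1}}\chi_{n-1}(a)\,\alpha^\sigma_{a\oplus 1}(W)\,da,\]
where $\oo$ is the ring of integers of $F$, $\varpi$ is a uniformizer, and $da$ has mass one.

\begin{theorem}\label{1}
Let $\sigma$ be an irreducible unitary generic representation of $GL_n(F)$ and let $\pi=\bc(\sigma)$. Then
\[\ell^\sigma_{c(\sigma)}(W_\pi)=C_n\,\epsilon(\hf,\sigma,\psi)^{n-1}\LL(\sigma)\neq0.\]
If at least one of $\sigma$ and $E/F$ is unramified, the integrand is constant; that is,
\[\alpha^\sigma_{a\oplus1}(W_\pi)=\chi_{n-1}(a)\,C_n\,\epsilon(\hf,\sigma,\psi)^{n-1}\LL(\sigma)\qquad\text{for all }a\in(\varpi^{c(\sigma)}\oo^\times)^{n-1}.\]
\end{theorem}

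\begin{remark}
The measures are fixed in Section \ref{prelim}. The vector $W_\pi$ is taken with respect to the maximal compact subgroup adapted to $\psi\circ\mathrm{Tr}_{E/F}$, so that $W_\pi(1)=1$. Theorem \ref{allk} computes $\ell_k^\sigma(W_\pi)$ for every $k$.
\end{remark}

\begin{remark}
When $\sigma$ and $E/F$ are both ramified, $\ell_{c(\sigma)}^\sigma(W_\pi)$ is a signed average of $2^{n-1}$ values, so $W_\pi$ is a test vector for at least one of $2^{n-1}$ explicit forms. We do not give a closed formula for the individual values in this case. Some of them can vanish (Remark \ref{rank2}).
\end{remark}

Theorem \ref{1} is deduced from a formula for the local periods on all vectors. Let $\tau$ be a tempered representation of $GL_{n-1}(F)$ and $\phi\in C_c^\infty(X_{n-1})$. The smooth linear form $\int\phi(y)\alpha^\tau_y\,dy$ is represented by a Whittaker function $V_{\phi,\tau}$ of $\bc(\tau)^\vee$. Let $\mu$ be the Plancherel measure of $GL_{n-1}(F)$, let $N_{n-1}$ be the upper unipotent subgroup, and put
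\[\Gamma(\sigma,\tau)=\omega_\tau(-1)^{n-1}\gamma(\hf,\sigma\times\tau^\vee,\psi).\]

\begin{theorem}\label{2}
For every Whittaker function $W$ of $\pi=\bc(\sigma)$ and every $\phi\in C_c^\infty(X_{n-1})$,
\[\int_{X_{n-1}}\phi(y)\,\alpha^\sigma_{y\oplus1}(W)\,dy=\int_{N_{n-1}(E)\bs GL_{n-1}(E)}W(g\oplus1)\left(\int\Gamma(\sigma,\tau)V_{\phi,\tau}(g)\,d\mu(\tau)\right)dg.\]
\end{theorem}

Every orbit in $X_n$ contains a matrix $y\oplus1$, and $\alpha^\sigma_{y\oplus1}(W)$ is locally constant in $y$. Hence Theorem \ref{2} determines $\alpha^\sigma$ from gamma factors by induction on $n$, with no reference to a transfer of functions.

We also obtain an explicit function on $X_n$ that matches the unit of the Hecke algebra of $GL_n(F)$, for every $E/F$ (Corollary \ref{fl}), and the following global formula. Its notation is explained in Section \ref{sec-global}.

\begin{theorem}\label{3}
Let $E/F$ be a quadratic extension of number fields. Let $\sigma$ be a unitary cuspidal representation of $GL_n(\A_F)$ with cuspidal base change $\pi$, whose conductor $\n$ is prime to the discriminant of $E/F$. Let $\varphi\in\pi$ be a normalized newform with archimedean component $W_\infty$. Let $x\in X_n(F)$ and $g\in GL_n(\A_{E,f})$. Suppose that the finite part of $x\cdot g$ is $a\oplus1$, where $a$ is diagonal and each of its diagonal entries generates $\n$. Then
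\[\int_{U_x(F)\bs U_x(\A_F)}\varphi(hg)\,dh=C\,\chi_{n-1}(a)\,\alpha_x^{\sigma_\infty}(W_\infty)\,\epsilon_f(\sigma)^{n-1}\LL_\n(\sigma).\]
Here $C>0$ depends only on $n$, $E/F$ and $\psi$, the number $\epsilon_f(\sigma)$ is the finite part of the root number, and $\LL_\n(\sigma)\neq0$ is the regularized product of the $\LL(\sigma_v)$.
\end{theorem}

Theorem \ref{global} removes the condition on the conductor. We do not compute the archimedean factor.

The proof of Theorem \ref{2} applies the Bessel identity to functions supported near $X_{n-1}\oplus1$. Their orbital integrals are those of rank $n-1$; descents of this kind go back to \cite{jac03}. On the side of $GL_n(F)$ we invert the local functional equation by means of the Whittaker--Plancherel formula, a device used for instance in \cite{jn19}. For Theorem \ref{1} the main input is the defining property of the essential vector, which turns Theorem \ref{2} into an integral of $L$-factors over compact tori. Sections \ref{prelim} to \ref{sec-dist} collect what we need. Theorem \ref{2} is proved in Section \ref{sec-formula}, Theorem \ref{1} in Section \ref{sec-test}, and Theorem \ref{3} in Section \ref{sec-global}.

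\section{Preliminaries}\label{prelim}

Until Section \ref{sec-global}, $F$ is a finite extension of $\mathbb Q_p$, and $\oo,\varpi,q,\psi$ are as above. We allow $E=F\times F$, with $\eta=1$, and count this case as unramified. Let $D$ be the conductor exponent of $\eta$, and let $\Delta$ generate the different of $E/F$. If $E/F$ is ramified we choose $\varpi$ to be a norm. We write $\psi_E=\psi\circ\mathrm{Tr}_{E/F}$, $|\cdot|_E=|N_{E/F}(\cdot)|$, and $\zeta_E(s)=\zeta_F(s)L(s,\eta)$.

Let $G_n=GL_n$, with diagonal torus $A_n$ and upper unipotent subgroup $N_n$. Additive characters define characters of $N_n$ through the sum of the entries just above the diagonal. Let $w_n$ be the antidiagonal permutation matrix. \textit{Throughout, $m=n-1$.} We embed $G_m$ in $G_n$ by $g\mapsto g\oplus1$, and for a column vector $b$ of length $m$ we put
\[u(b)=\begin{pmatrix}1_m&b\\0&1\end{pmatrix}.\]

Let $t_n=\diag(\Delta^{n-1},\dots,\Delta,1)$ and
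\[K_n=t_n^{-1}G_n(\oo_E)t_n.\]
Then $K_n\cap G_m(E)=K_m$. Conjugation by $t_n$ carries the pair $(K_n,\psi_E)$ to the pair formed by $G_n(\oo_E)$ and the character $\psi_E(\Delta^{-1}\,\cdot\,)$, which has conductor zero. The usual formulas for spherical and essential vectors therefore apply to $(K_n,\psi_E)$.

We normalize the Haar measures on $G_n(E)$ and $N_n(E)$ so that their intersections with $K_n$ have volume one. Those on $G_n(F)$, $N_n(F)$ and $A_n(F)$ give volume one to the integral points. Let $\delta_n(a)=\prod_{i<j}|a_i/a_j|$. There is $\kappa_n>0$ such that $dg=\kappa_n\delta_n(a)\,du_1\,da\,du_2$ for $g={}^tu_1au_2\in G_n(F)$. With the same constant, we define a measure on $X_n$ by
\[dx=\kappa_n\delta_n(a)\,da\,du,\qquad x=a\cdot u,\quad a\in A_n(F),\ u\in N_n(E).\]
It is a multiple of $|\det x|^{-n}$ times the additive Haar measure. So it is invariant under $G_n(E)$ and under multiplication by $F^\times$.

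Let $\Gen_n$ be the set of irreducible unitary generic representations of $G_n(F)$, and $\Temp_n$ the subset of tempered ones. We write $\omega_\sigma$ for the central character of $\sigma$ and $\W(\sigma,\psi)$ for its Whittaker model. Base change preserves the properties of being unitary generic and of being tempered, and \cite[Ch.\ 1, \S6]{ac89}
\begin{equation}\label{bcL}
L(s,\bc(\sigma)\times\bc(\tau))=L(s,\sigma\times\tau)L(s,\sigma\eta\times\tau).
\end{equation}

We use the following facts about $\sigma\in\Gen_n$, and their analogues over $E$ \cite{gk75,js81,ber84}. Restriction to $G_m(F)$ is injective on $\W(\sigma,\psi)$. Its image contains the space $C_c^\infty(N_m(F)\bs G_m(F),\psi)$ of smooth functions with compact support modulo $N_m(F)$. The integral
\[\langle W,V\rangle=\int_{N_m(F)\bs G_m(F)}W(h)V(h)\,dh,\qquad W\in\W(\sigma,\psi),\ V\in\W(\sigma^\vee,\psi^{-1}),\]
converges absolutely and is a non-degenerate $G_n(F)$-invariant pairing. For $n=1$ it is $W(1)V(1)$.

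\section{Gamma factors and the Plancherel measure}

Let $\sigma\in\Gen_n$ and $\tau\in\Temp_m$. For $W\in\W(\sigma,\psi)$ put $\widetilde W(g)=W(w_n\,{}^tg^{-1})$ and
\[W^\sharp(h)=W(w_nw_mh)=\widetilde W(w_m\,{}^th^{-1}),\qquad h\in G_m(F).\]
On each set where $|\det h|$ is constant, the Whittaker function $\widetilde W$ has compact support modulo $N_m(F)$, and hence so does $W^\sharp$. The Rankin--Selberg integrals of $\sigma\times\tau^\vee$ and $\sigma^\vee\times\tau$ converge absolutely at $s=1/2$, because the exponents of $\sigma$ lie strictly between $-1/2$ and $1/2$. At that point the functional equation \cite[Theorem 2.7]{jps83} reads
\begin{equation}\label{fe}
\int_{N_m(F)\bs G_m(F)}W^\sharp(h)V(h)\,dh=\Gamma(\sigma,\tau)\int_{N_m(F)\bs G_m(F)}W(h)V(h)\,dh
\end{equation}
for $V\in\W(\tau^\vee,\psi^{-1})$. Since $\sigma$ and $\tau$ are unitary, $|\Gamma(\sigma,\tau)|=1$.

For $\xi\in C_c^\infty(N_m(F)\bs G_m(F),\psi)$ define $\xi_\tau\in\W(\tau,\psi)$ by
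\[\langle\xi_\tau,V\rangle=\int_{N_m(F)\bs G_m(F)}\xi(h)V(h)\,dh\qquad\text{for all }V\in\W(\tau^\vee,\psi^{-1}).\]
The Whittaker--Plancherel formula states that
\begin{equation}\label{wp}
\xi(1)=\int_{\Temp_m}\xi_\tau(1)\,d\mu(\tau),
\end{equation}
with absolute convergence, where $\mu$ is a constant multiple of Harish-Chandra's Plancherel measure. See \cite[Theorem 6.3.4 and \S18.3]{sv17} and \cite[\S2.14]{bp21}. This identity fixes our normalization of $\mu$. The measure $\mu$ is invariant under twisting by unitary characters.

\begin{lemma}\label{weyl}
Suppose that the restriction $\xi$ of $W\in\W(\sigma,\psi)$ to $G_m(F)$ has compact support modulo $N_m(F)$. Then
\[W(w_nw_m)=\int_{\Temp_m}\Gamma(\sigma,\tau)\,\xi_\tau(1)\,d\mu(\tau).\]
\end{lemma}

\begin{proof}
Let $\xi^k$ be the product of $W^\sharp$ with the characteristic function of $\{|\det h|=q^{-k}\}$. One compact open subgroup fixes $\xi$ and all the $\xi^k$. In \eqref{fe} take a $V$ such that $\langle\,\cdot\,,V\rangle$ is evaluation at $1$ on the vectors fixed by this subgroup. We get the absolutely convergent expansion
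\[\sum_{k\in\mathbb Z}\xi^k_\tau(1)=\Gamma(\sigma,\tau)\xi_\tau(1).\]
Replacing $\tau$ by $\tau_t=\tau\otimes|\det|^{it}$ multiplies the $k$-th term by $q^{ikt}$. Thus $\xi^0_\tau(1)$ is the mean value over $t$ of $\Gamma(\sigma,\tau_t)\xi_{\tau_t}(1)$. Now integrate over $\tau$, use the invariance of $\mu$, and apply \eqref{wp} to $\xi^0$.
\end{proof}

Let $\Omega_m$ be the set of $\tau\in\Temp_m$ with unramified base change. Write $\nu_z$ for the unramified character of $F^\times$ with $\nu_z(\varpi)=z$. The elements of $\Omega_m$ are the principal series
\[\tau(z,z')=\nu_{z_1}\times\dots\times\nu_{z_l}\times\eta\nu_{z'_1}\times\dots\times\eta\nu_{z'_{l'}},\qquad l+l'=m,\quad|z_i|=|z_j'|=1,\]
where we always take $l'=0$ if $E/F$ is unramified. We call $(l,l')$ the \textit{type} of $\tau(z,z')$, and write $\tau(z)$ when $l'=0$. We regard $z$ as a conjugacy class in the compact group $U(l)$, and denote by $dz$ the image of the Haar probability measure.

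\begin{lemma}\label{planch}
Put $d\mu^0(\tau)=\zeta_F(m)L(1,\tau\times\tau^\vee)^{-1}d\mu(\tau)$. On the representations of type $(l,l')$, the measure $\mu^0$ is a constant multiple of $dz\,dz'$. On those of type $(m,0)$ it equals $dz$.
\end{lemma}

\begin{proof}
On a family of unitary principal series $\lambda_1\times\dots\times\lambda_m$, the Plancherel density is a constant multiple of $\prod_{i\neq j}\gamma(0,\lambda_i\lambda_j^{-1},\psi)$ \cite{wal03,sha84}. If $\lambda_i\lambda_j^{-1}$ is ramified, the factors of indices $(i,j)$ and $(j,i)$ have constant product. If $\lambda_i\lambda_j^{-1}=\nu_y$, the factor is $(1-y)/(1-q^{-1}y^{-1})$. The first assertion follows by Weyl's integration formula.

For the second, apply \eqref{wp} to the right $G_m(\oo)$-invariant function $\xi$ with support $N_m(F)G_m(\oo)$ and $\xi(1)=1$. We have $\xi_\tau=0$ unless $\tau$ is unramified. In that case $\xi_\tau(1)=\zeta_F(m)/L(1,\tau\times\tau^\vee)$, by the analogue over $F$ of \eqref{norm} below. So the unramified representations have $\mu^0$-mass one.
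\end{proof}

\section{The essential vector}

Let $\pi$ be an irreducible unitary generic representation of $G_n(E)$. We denote by $W_\pi\in\W(\pi,\psi_E)$ the function such that $g\mapsto W_\pi(t_n^{-1}gt_n)$ is the essential vector of \cite{jps81}. It is right $K_m$-invariant and $W_\pi(1)=1$. If $\pi$ is unramified, it is right $K_n$-invariant and \cite{js81}
\begin{equation}\label{norm}
\langle W_\pi,\overline{W_\pi}\rangle=L(1,\pi\times\pi^\vee)/\zeta_E(n).
\end{equation}
The property that we need is the following \cite{jps81,jac12,mat13}. For every unramified tempered representation $\rho$ of $G_m(E)$,
\begin{equation}\label{ess}
\int_{N_m(E)\bs G_m(E)}W_\pi(g)\overline{W_\rho(g)}\,dg=L(\hf,\pi\times\rho^\vee).
\end{equation}
We also recall that for a representation $\sigma$ of $G_n(F)$ we have
\begin{equation}\label{eps}
\epsilon(\hf,\sigma\nu_z,\psi)=z^{c(\sigma)}\epsilon(\hf,\sigma,\psi).
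\end{equation}

\section{Local unitary periods}\label{sec-dist}

For $\Phi\in C_c^\infty(X_n)$, $f\in C_c^\infty(G_n(F))$ and $a\in A_n(F)$, put
\[O(a,\Phi)=\int_{N_n(E)}\Phi(a\cdot u)\psi_E(u)\,du,\qquad O(a,f)=\int_{N_n(F)^2}f({}^tu_1au_2)\psi(u_1u_2)\,du_1\,du_2.\]
We say that $\Phi$ and $f$ \textit{match}, and write $\Phi\leftrightarrow f$, if $O(a,\Phi)=\chi_n(a)O(a,f)$ for all $a$.

Let $\sigma\in\Gen_n$ and $\pi=\bc(\sigma)$. Define $V_{f,\sigma}\in\W(\sigma^\vee,\psi^{-1})$ and $I_\sigma(f)$ by
\[\langle W,V_{f,\sigma}\rangle=\int_{G_n(F)}f(g)W(w_ng)\,dg,\qquad I_\sigma(f)=V_{f,\sigma}(1).\]
Given linear forms $\alpha_x$ on $\W(\pi,\psi_E)$ with $\alpha_{x\cdot g}=\alpha_x\circ\pi(g)$, define $V_\Phi\in\W(\pi^\vee,\psi_E^{-1})$ and $J(\Phi)$ by
\[\langle W,V_\Phi\rangle=\int_{X_n}\Phi(x)\alpha_x(W)\,dx,\qquad J(\Phi)=V_\Phi(1).\]
With $R(g)\Phi(x)=\Phi(x\cdot g)$, we have
\begin{equation}\label{transl}
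V_\Phi(g)=J(R(g)\Phi).
\end{equation}
The first part of the next theorem is due to Jacquet \cite{jac03}. The second is \cite[Theorem 12.4]{flo12}; see also \cite[\S3.4]{bp22}.

\begin{theorem}\label{flo}
Every $\Phi\in C_c^\infty(X_n)$ matches some $f\in C_c^\infty(G_n(F))$. For each $\sigma\in\Gen_n$ there is a unique family $\alpha=\alpha^\sigma$ such that $J(\Phi)=I_\sigma(f)$ whenever $\Phi\leftrightarrow f$.
\end{theorem}

For this family we write $V_{\Phi,\sigma}$ and $J_\sigma$. A different choice of measures multiplies $\alpha^\sigma$ by a positive constant that does not depend on $\sigma$. For $n=1$ the definitions give
\begin{equation}\label{rank1}
\alpha_x^\sigma(W)=(\sigma\eta)(x)W(1).
\end{equation}
In the split case, $\alpha^\sigma_{(h,{}^th)}(W_1\otimes W_2)=\langle\sigma(h)W_1,\widetilde{W_2}\rangle$.

\begin{lemma}\label{scale}
For $t\in F^\times$ and $x\in X_n$ we have
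\[\alpha^\sigma_{tx}=\omega_\sigma(t)\chi_n(t1_n)\,\alpha^\sigma_x,\qquad\alpha_x^{\sigma\eta}=\eta(\det w_n\det x)\,\alpha^\sigma_x.\]
\end{lemma}

\begin{proof}
If $\Phi\leftrightarrow f$, then $\Phi(t^{-1}\,\cdot\,)\leftrightarrow\chi_n(t1_n)f(t^{-1}\,\cdot\,)$ and $(\eta\circ\det)\Phi\leftrightarrow(\eta\circ\det)f$. Moreover
\[I_\sigma(f(t^{-1}\,\cdot\,))=\omega_\sigma(t)I_\sigma(f),\qquad I_{\sigma\eta}(f)=\eta(\det w_n)I_\sigma((\eta\circ\det)f).\]
Both identities now follow from the uniqueness in Theorem \ref{flo}.
\end{proof}

\section{A formula for the local periods}\label{sec-formula}

In this section we prove Theorem \ref{2}. Fix $\sigma\in\Gen_n$. Fix also $\theta\in C_c^\infty(F^\times)$ of integral one, supported where $\omega_\sigma$ and $\eta$ are trivial.

The matrices whose upper left minor of size $m$ is non-zero form open subsets of $X_n$ and $G_n(F)$. They can be written uniquely as
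\[x=t\,(y\oplus1)\cdot u(b),\qquad g=t\ {}^tu(b_1)\,h\,u(b_2),\]
with $t\in F^\times$, $y\in X_m$, $b\in E^m$, $h\in G_m(F)$ and $b_1,b_2\in F^m$. Put $\kappa=\kappa_n/\kappa_m$. Since $\delta_n(t(a\oplus1))=\delta_m(a)|\det a|$, we have
\[dx=\kappa|\det y|\,d^\times t\,dy\,db,\qquad dg=\kappa|\det h|\,d^\times t\,dh\,db_1\,db_2.\]
Here $db$ and $db_i$ are the quotients of the measures on $N_n$ and $N_m$. For $\phi\in C_c^\infty(X_m)$, $\beta\in C_c^\infty(E^m)$ and $f\in C_c^\infty(G_m(F))$, define functions supported in these open sets by
\begin{align*}
[\phi,\beta](x)&=\kappa^{-1}|\det y|^{-1}\theta(t)\phi(y)\beta(b),\\
[f](g)&=\kappa^{-1}|\det h|^{-1}\theta(t)f(h)1_{\oo^m}(b_1)1_{\oo^m}(b_2).
\end{align*}
For a row vector $e$ put $\widehat\beta(e)=\int\beta(b)\psi_E(eb)\,db$, and let $e_m=(0,\dots,0,1)$.

\begin{lemma}\label{descent}
If $\phi\leftrightarrow f$, then $[\phi,\beta]\leftrightarrow\widehat\beta(e_m)[f]$.
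\end{lemma}

\begin{proof}
Write the elements of $N_n$ as $u'u(b)$ with $u'\in N_m$. For $t\in F^\times$ and $a\in A_m(F)$ we find
\begin{align*}
O(t(a\oplus1),[\phi,\beta])&=\kappa^{-1}|\det a|^{-1}\theta(t)\,\widehat\beta(e_m)\,O(a,\phi),\\
O(t(a\oplus1),[f])&=\kappa^{-1}|\det a|^{-1}\theta(t)\,O(a,f).
\end{align*}
Finally, $\chi_n(t(a\oplus1))=\chi_m(a)$ when $\theta(t)\neq0$.
\end{proof}

\begin{lemma}\label{bessel}
For $f\in C_c^\infty(G_m(F))$, the function $\tau\mapsto I_\tau(f)$ is $\mu$-integrable and
\[I_\sigma([f])=\int_{\Temp_m}\Gamma(\sigma,\tau)I_\tau(f)\,d\mu(\tau).\]
\end{lemma}

\begin{proof}
Let $K\subset G_m(\oo)$ be an open subgroup under which $f$ and $V_{[f],\sigma}$ are right invariant. Let $\xi_1$ be the function supported on $N_m(F)K$ with
\[\xi_1(uk)=\psi(u)/\mathrm{vol}(N_m(F)\bs N_m(F)K).\]
Then $\int_{N_m(F)\bs G_m(F)}\xi_1V=V(1)$ for every right $K$-invariant function $V$ that transforms on the left by $\psi^{-1}$. Let $W_1\in\W(\sigma,\psi)$ have restriction $\xi_1$.

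For $b\in\oo^m$ and $h\in G_m(F)$ we have $W_1(hu(b))=\psi(e_mhb)W_1(h)=W_1(h)$, because $e_mh$ is integral on the support of $\xi_1$. So $u(b)$ fixes $W_1$. Also $W_1(w_n\,{}^tu(b)g)=W_1(w_ng)$ for all $g$, because $w_n\,{}^tu(b)w_n\in N_n(\oo)$. Therefore
\[I_\sigma([f])=\langle W_1,V_{[f],\sigma}\rangle=\int_{G_n(F)}[f](g)W_1(w_ng)\,dg=\int_{G_m(F)}f(h)W_1(w_nh)\,dh.\]
The right side is $W(w_nw_m)$, where $W=\int f(w_mh)\sigma(h)W_1\,dh$. The restriction $\xi$ of $W$ has compact support modulo $N_m(F)$. Since the map $\xi\mapsto\xi_\tau$ commutes with right translations,
\[\xi_\tau(1)=\int f(h)(\xi_1)_\tau(w_mh)\,dh=\langle(\xi_1)_\tau,V_{f,\tau}\rangle=\int\xi_1V_{f,\tau}=I_\tau(f).\]
The last step uses that $K$ fixes $V_{f,\tau}$. We conclude by \eqref{wp} and Lemma \ref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
Choose $\beta$ of integral one, supported on vectors $b$ such that $u(b)$ fixes $W$. Put $\Phi=[\phi,\beta]$. By Lemma \ref{scale} and the choice of $\theta$,
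\[\int_{X_m}\phi(y)\alpha^\sigma_{y\oplus1}(W)\,dy=\int_{X_n}\Phi(x)\alpha_x^\sigma(W)\,dx=\int_{N_m(E)\bs G_m(E)}W(g)V_{\Phi,\sigma}(g)\,dg.\]
Let $g\in G_m(E)$. From $u(b)g=gu(g^{-1}b)$ we get $R(g)\Phi=[R(g)\phi,\beta_g]$, where $\beta_g(b)=|\det g|_E^{-1}\beta(g^{-1}b)$. Note that $\widehat{\beta_g}(e_m)=\widehat\beta(e_mg)$. Choose $f_g$ with $R(g)\phi\leftrightarrow f_g$. By \eqref{transl}, Lemma \ref{descent}, and Theorem \ref{flo} in ranks $n$ and $m$,
\[V_{\Phi,\sigma}(g)=\widehat\beta(e_mg)I_\sigma([f_g]),\qquad I_\tau(f_g)=V_{\phi,\tau}(g).\]
Lemma \ref{bessel} then gives
\[V_{\Phi,\sigma}(g)=\widehat\beta(e_mg)\int_{\Temp_m}\Gamma(\sigma,\tau)V_{\phi,\tau}(g)\,d\mu(\tau).\]
It remains to observe that $W(g)\widehat\beta(e_mg)=\int\beta(b)W(gu(b))\,db=W(g)$.
\end{proof}

\section{The local periods of the essential vector}\label{sec-test}

\subsection{A recursion}

For $\tau\in\Omega_m$, $y\in X_m$ and $\sigma\in\Gen_n$, put
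\begin{align*}
P_y(\tau)&=\alpha^\tau_y(W_{\bc(\tau)})/L(1,\tau^\vee\times\tau\eta),\\
\Lambda(\sigma,\tau)&=\omega_\tau(-1)^m\epsilon(\hf,\sigma\times\tau^\vee,\psi)L(\hf,\sigma^\vee\times\tau)L(\hf,\sigma\eta\times\tau^\vee).
\end{align*}

\begin{proposition}\label{rec}
Let $\sigma\in\Gen_n$ and $\pi=\bc(\sigma)$. For every $y\in X_m$,
\[\alpha^\sigma_{y\oplus1}(W_\pi)=L(m,\eta)\int_{\Omega_m}P_y(\tau)\Lambda(\sigma,\tau)\,d\mu^0(\tau).\]
\end{proposition}

\begin{proof}
Let $\phi_y$ be the characteristic function of $y\cdot K_m$ divided by its volume. Since $K_m$ fixes $W_\pi$, the left side of Theorem \ref{2} for $\phi_y$ and $W_\pi$ is $\alpha^\sigma_{y\oplus1}(W_\pi)$. The vector $V_{\phi_y,\tau}$ is fixed by $K_m$, so it vanishes unless $\tau\in\Omega_m$. In that case it equals $J_\tau(\phi_y)\overline{W_\rho}$, where $\rho=\bc(\tau)$. Pairing with $W_\rho$ and using \eqref{norm} and \eqref{bcL}, we obtain
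\begin{equation}\label{J}
J_\tau(\phi_y)=\frac{\zeta_E(m)P_y(\tau)}{L(1,\tau\times\tau^\vee)}.
\end{equation}

By Shintani's formula \cite{shi76}, $|W_\rho|\leq|W_{\rho_0}|$, where $\rho_0$ has trivial Satake parameters. The function $W_\pi W_{\rho_0}$ is integrable in absolute value, and $J_\tau(\phi_y)$ is $\mu$-integrable by Lemma \ref{bessel}. So we may exchange the two integrals in Theorem \ref{2}. By \eqref{ess} and \eqref{bcL}, the integral over $g$ gives $L(\hf,\sigma\times\tau^\vee)L(\hf,\sigma\eta\times\tau^\vee)$. The product of this number with $\Gamma(\sigma,\tau)$ is $\Lambda(\sigma,\tau)$.
\end{proof}

Let $A=(A_i)$ and $B=(B_j)$ be as in the introduction. Their entries have absolute value less than one. Let $s_\lambda$ be the Schur function, which vanishes when the partition $\lambda$ has more parts than there are variables. For $k\in\mathbb Z$ put
\[\LL_k(\sigma)=\sum s_\lambda(A)s_{\lambda'}(B).\]
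The sum is over the pairs of partitions with at most $m$ parts such that $\lambda'_i=\lambda_i+k-c(\sigma)$ for $1\leq i\leq m$.

\begin{lemma}\label{cauchy}
We have
\[\int(\det z)^k\Lambda(\sigma,\tau(z))\,dz=\epsilon(\hf,\sigma,\psi)^m\LL_k(\sigma),\qquad\LL_{c(\sigma)}(\sigma)=\LL(\sigma)\neq0.\]
\end{lemma}

\begin{proof}
By \eqref{eps} and Cauchy's identity,
\[\Lambda(\sigma,\tau(z))=\epsilon(\hf,\sigma,\psi)^m(\det z)^{-c(\sigma)}\sum_\lambda s_\lambda(A)s_\lambda(z)\sum_{\lambda'}s_{\lambda'}(B)s_{\lambda'}(z^{-1}).\]
The first formula follows from the orthogonality of the characters of $U(m)$.

Next, $\LL_{c(\sigma)}(\sigma)$ is the sum of $s_\lambda(A)s_\lambda(B)$ over the $\lambda$ with at most $m$ parts. If $A$ or $B$ has at most $m$ entries, this is the full Cauchy sum $\prod(1-A_iB_j)^{-1}$. Otherwise both have $n$ entries, which happens exactly when $\sigma$ and $\eta$ are unramified. The partitions with $n$ parts then contribute $\prod_iA_iB_i=\eta(\varpi)^nq^{-n}$ times the full sum. Removing them divides the full sum by $L(n,\eta^n)$.
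\end{proof}

\subsection{Spherical vectors}

To use Proposition \ref{rec} we need to know $P_a$ for $a\in A_m(\oo)$. The same proposition provides this by induction.

\begin{proposition}\label{unr}
If $E/F$ is unramified, then $P_a(\tau)=C_m/L(m,\eta^m)$ for all $a\in A_m(\oo)$ and $\tau\in\Omega_m$.
\end{proposition}

\begin{proof}
Units are norms, so we may take $a=1$. For $m=1$ the claim is \eqref{rank1}. Assume it for $m$, and let $\sigma\in\Omega_n$. Proposition \ref{rec} and Lemmas \ref{planch} and \ref{cauchy} give
\[\alpha^\sigma_1(W_\pi)=\frac{L(m,\eta)C_m}{L(m,\eta^m)}\LL(\sigma)=C_n\frac{L(1,\sigma^\vee\times\sigma\eta)}{L(n,\eta^n)}.\qedhere\]
\end{proof}

This agrees with the known unramified value \cite{flo12}. For ramified extensions we need an elementary lemma. For tuples $v$ and $z$ put
\[H(v,z)=\prod_{i,j}(1-q^{-1/2}v_iz_j)^{-1}.\]
We write $\beta^{(j)}$ for a tuple $\beta$ with its $j$-th entry removed.

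\begin{lemma}\label{schur}
Let $g$ be a symmetric function, holomorphic near the closed unit polydisc of $\mathbb C^l$. Let $v\in U(1)^r$, put $\beta=q^{-1/2}v^{-1}$, and let $\mathcal E=\int g(z^{-1})H(v^{-1},z)\,dz$.
\begin{enumerate}
\item If $l>r$ and $g$ is divisible by the product of its variables, then $\mathcal E=0$.
\item If $l=r$, then $\mathcal E=g(\beta)$.
\item If $l=r-1$ and the $v_j$ are distinct, then $\mathcal E=\sum_jg(\beta^{(j)})\prod_{i\neq j}\beta_i/(\beta_i-\beta_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion of $g$ in homogeneous polynomials converges uniformly on the polydisc, so we may take $g=s_\lambda$. Then $\mathcal E=s_\lambda(\beta)$, by Cauchy's identity and orthogonality. This gives (2). It also gives (1), where $\lambda$ has $l>r$ parts. For (3), write $s_\lambda(\beta)$ as a quotient of two determinants of size $r$. Since $\lambda_r=0$, the numerator has a column of ones, and we expand along that column.
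\end{proof}

\begin{proposition}\label{ram}
Let $E/F$ be ramified and $l+l'=m$. For the subsets $I\subset\{1,\dots,m\}$ with $l'$ elements there are polynomials $Q_I$ in $l+l'$ variables, symmetric in the first $l$ and in the last $l'$, such that
\[\chi_m(a)P_a(\tau(z,z'))=(\det z)^{Dl'}(\det z')^{Dl}\sum_{|I|=l'}Q_I(z^{-1},z'^{-1})\prod_{i\in I}\eta(a_i)\]
for all $a\in A_m(\oo)$. Moreover $Q_\emptyset=1$.
\end{proposition}

\begin{proof}
For $m=1$ this is \eqref{rank1}, with $Q_I=1$. Assume the statement for $m$. Let $\sigma=\tau(v,v')\in\Omega_n$ have type $(r,r')$, and let $a\in A_n(\oo)$. Write $a=a_n(a'\oplus1)$. By Lemma \ref{scale},
\[\chi_n(a)\alpha_a^\sigma(W_\pi)=\eta(a_n)^{r'}\chi_m(a')\alpha^\sigma_{a'\oplus1}(W_\pi).\]
If $\tau=\tau(z,z')$ has type $(l,l')$, then by \eqref{eps} the factor $\epsilon(\hf,\sigma\times\tau^\vee,\psi)$ is a constant times
\[(\det v)^{Dl'}(\det v')^{Dl}(\det z)^{-Dr'}(\det z')^{-Dr}.\]
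Here and below, constants may depend on the types but not on $a,v,v',z,z'$. We apply Proposition \ref{rec}, Lemma \ref{planch} and the induction hypothesis. They express $\chi_n(a)\alpha_a^\sigma(W_\pi)$ as a sum over $(l,l')$ and $I$. Each term is the product of a constant, of the sign
\begin{equation}\label{sign}
\eta(a_n)^{r'-l'}\prod_{i\in I}\eta(a_i),
\end{equation}
and of
\begin{multline}\label{term}
(\det v)^{Dl'}(\det v')^{Dl}\iint Q_I(z^{-1},z'^{-1})(\det z)^{D(l'-r')}(\det z')^{D(l-r)}\\
\times H(v^{-1},z)H(v',z^{-1})H(v'^{-1},z')H(v,z'^{-1})\,dz\,dz'.
\end{multline}

Recall that $l+l'=r+r'-1$ and $D\geq1$. If $l>r$, then $l'<r'$, and the integral over $z$ vanishes by Lemma \ref{schur}(1). In the same way the integral over $z'$ vanishes if $l'>r'$. Only the types $(r,r'-1)$ and $(r-1,r')$ remain. For these, \eqref{sign} is $\prod_{i\in I'}\eta(a_i)$, with $I'=I\cup\{n\}$ and $I'=I$ respectively. In both cases $|I'|=r'$, as required.

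The two cases are exchanged by swapping primed and unprimed letters, so let $(l,l')=(r,r'-1)$. Put $\beta=q^{-1/2}v^{-1}$ and $\beta'=q^{-1/2}v'^{-1}$, so that
\[L(1,\sigma^\vee\times\sigma\eta)=H(v',\beta)H(v,\beta').\]
As \eqref{term} is continuous in $v'$, we may assume that the $v'_j$ are distinct. Apply Lemma \ref{schur}(2) to $z$ and Lemma \ref{schur}(3) to $z'$. The quotient of \eqref{term} by $L(1,\sigma^\vee\times\sigma\eta)(\det v)^{Dr'}(\det v')^{Dr}$ is then a constant times
\[(\det\beta)^{2D}\sum_{j=1}^{r'}Q_I(\beta,\beta'^{(j)})\prod_{i=1}^r\Bigl(1-q^{-1}\frac{\beta_j'}{\beta_i}\Bigr)\prod_{i\neq j}\frac{\beta'_i}{\beta'_i-\beta'_j}.\]
This expression is symmetric in $\beta$ and in $\beta'$. It is polynomial in $\beta$, since $D\geq1$. Its product with the Vandermonde determinant of $\beta'$ is an alternating polynomial in $\beta'$, so it is polynomial in $\beta'$ too. This gives the polynomial $Q_{I'}$.

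Finally let $r'=0$. Only the type $(m,0)$ contributes, its constant is $1$ by Lemma \ref{planch}, and \eqref{term} is $\int H(v^{-1},z)\,dz=1$. Since $L(1,\sigma^\vee\times\sigma\eta)=1$, we get $Q_\emptyset=1$.
\end{proof}

When $E/F$ is ramified and $I\neq\emptyset$, the character $\prod_{i\in I}\eta(a_i)$ of $A_m(\oo)$ is non-trivial. So for every $E/F$ and every $\tau\in\Omega_m$, Propositions \ref{unr} and \ref{ram} give
\begin{equation}\label{average}
L(m,\eta)\int_{A_m(\oo)}\chi_m(a)P_a(\tau)\,da=\begin{cases}C_{m+1}&\text{if $\tau$ is unramified,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Test vectors}

\begin{theorem}\label{allk}
Let $\sigma\in\Gen_n$ and $\pi=\bc(\sigma)$. For every $k\in\mathbb Z$,
\[\ell_k^\sigma(W_\pi)=C_n\,\epsilon(\hf,\sigma,\psi)^{n-1}\LL_k(\sigma).\]
\end{theorem}

\begin{proof}
By Lemma \ref{scale}, $\chi_m(\varpi^ka)P_{\varpi^ka}(\tau)=\omega_\tau(\varpi)^k\chi_m(a)P_a(\tau)$. Hence Proposition \ref{rec}, \eqref{average} and Lemma \ref{planch} give
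\[\ell^\sigma_k(W_\pi)=C_n\int(\det z)^k\Lambda(\sigma,\tau(z))\,dz.\]
Now apply Lemma \ref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
The first assertion is Theorem \ref{allk} for $k=c(\sigma)$, together with Lemma \ref{cauchy}. The integrand depends only on the $a_i$ modulo norms of units, so it is constant if $E/F$ is unramified.

Let $E/F$ be ramified and let $\sigma$ be unramified, with Satake parameters $v$ that need not be unitary. For $a\in A_m(\oo)$, Propositions \ref{rec} and \ref{ram} express $\chi_m(a)\alpha^\sigma_{a\oplus1}(W_\pi)$ through the terms \eqref{term} with $(r,r')=(n,0)$. If $l'>0$, the integrand is a convergent power series in $z'^{-1}$ with no constant term, since $l<n$ and $|v_i|<q^{1/2}$. Its integral is therefore zero. The term with $l'=0$ does not depend on $a$.
\end{proof}

\begin{remark}
For split $E$, Theorem \ref{1} is not new. It follows from the relation between $\widetilde{W_\sigma}$ and the essential vector of $\sigma^\vee$ \cite[Proposition 4.4]{am17}, which gives the power of the root number, and from the value of the pairing on essential vectors \cite[Theorem 1.2]{jo21}.
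\end{remark}

\begin{remark}\label{rank2}
Let $n=2$ and let $E/F$ be ramified. For $a$ of valuation $k$, Lemma \ref{scale} and Theorem \ref{allk} give
\[\alpha^\sigma_{a\oplus1}(W_\pi)=\eta(a)\epsilon(\hf,\sigma,\psi)\LL_k(\sigma)+\eta(-1)\epsilon(\hf,\sigma\eta,\psi)\LL_k(\sigma\eta).\]
If $\sigma\simeq\sigma\eta$, this is zero whenever $\eta(-a)=-1$. So the average in Theorem \ref{1} cannot be omitted in general. If $\sigma$ is unramified, both terms vanish for $k=D$. For that $k$, the group $K_2$ is the stabilizer of a lattice that is self-dual for $a\oplus1$. Thus a self-dual lattice need not give a test vector, even for unramified $\sigma$.
\end{remark}

\subsection{A fundamental lemma}

Identity \eqref{average} has a geometric form. With $\phi_a$ the characteristic function of $a\cdot K_n$ divided by its volume, put
\[\Phi_n=C_{n+1}^{-1}\int_{A_n(\oo)}\chi_n(a)\phi_a\,da\in C_c^\infty(X_n).\]

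\begin{corollary}\label{fl}
For every $E/F$, the function $\Phi_n$ matches the characteristic function $f_0$ of $G_n(\oo)$.
\end{corollary}

\begin{proof}
For $\tau\in\Temp_n$, the number $I_\tau(f_0)$ is $\zeta_F(n)/L(1,\tau\times\tau^\vee)$ if $\tau$ is unramified, and $0$ otherwise. By \eqref{J} and \eqref{average} in rank $n$, it equals $J_\tau(\Phi_n)$. Choose $f$ with $\Phi_n\leftrightarrow f$. Then $I_\tau(f-f_0)=0$ for all tempered $\tau$. By the local Kuznetsov trace formula \cite[\S2 and \S3.4]{bp22}, the integrals $\int|O(a,f')|^2\delta_n(a)\,da$ and $\int|I_\tau(f')|^2\,d\mu(\tau)$ agree for all $f'$, up to a fixed positive constant. Orbital integrals are locally constant, so $O(a,f-f_0)=0$ for all $a$.
\end{proof}

For unramified $E/F$ this is the Jacquet--Ye fundamental lemma \cite{ngo99,jac04}. We do not obtain an independent proof of it, since the proof of Theorem \ref{flo} uses it at almost all places of a number field.

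\section{Global periods of newforms}\label{sec-global}

We first record the dependence of the local periods on the additive character. Let $b\in F^\times$, $\psi_b=\psi(b\,\cdot\,)$ and $s=s(b)=\diag(b^{n-1},\dots,b,1)$. The map $W\mapsto W^s=W(s\,\cdot\,)$ carries Whittaker models for $\psi$ to those for $\psi_b$.

\begin{lemma}\label{psi}
There is $c>0$, independent of $\sigma$, $x$ and $W$, such that
\[\alpha_x^{\sigma,\psi_b}(W^s)=c\,\omega_\sigma(b)^{n-1}\alpha_x^{\sigma,\psi}(W).\]
\end{lemma}

\begin{proof}
Write $\sim$ for equality up to such a constant, and put $f'(g)=f(sgs)$. A change of variables shows that $\Phi\leftrightarrow f$ for $\psi_b$ if and only if $R(s)\Phi\leftrightarrow f'$ for $\psi$. We have $\langle W^s,V^s\rangle\sim\langle W,V\rangle$ and $sw_n=b^{n-1}w_ns^{-1}$. Hence $I^{\psi_b}_\sigma(f)\sim\omega_\sigma(b)^{n-1}I^\psi_\sigma(f')$. On the other hand, the family $W^s\mapsto\alpha_x^{\sigma,\psi}(W)$ satisfies $J(\Phi)\sim V_{\Phi,\sigma}(s)=I^\psi_\sigma(f')$, by \eqref{transl}. We conclude by uniqueness.
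\end{proof}

Since $\epsilon(\hf,\sigma,\psi_b)=\omega_\sigma(b)\epsilon(\hf,\sigma,\psi)$, Theorems \ref{1} and \ref{allk} hold for $\psi_b$ and $W_\pi^s$, up to the constant $c$.

Now let $E/F$ be a quadratic extension of number fields, $\A=\A_F$, and $\psi$ a non-trivial character of $\A/F$. Let $n\geq2$, and let $\sigma\not\simeq\sigma\eta$ be a unitary cuspidal representation of $G_n(\A)$, so that $\pi=\bc(\sigma)$ is cuspidal. At each finite place write $\psi_v=(\psi^0_v)_{b_v}$, where $\psi_v^0$ has conductor zero and $b_v=1$ for almost all $v$. We call $\varphi\in\pi$ a \textit{normalized newform} if its Whittaker function is $W_\infty\prod_{v<\infty}W_v$ with $W_v=W_{\pi_v}^{s(b_v)}$. The component $W_\infty$ is arbitrary.

Let $\n=\prod\mathfrak p_v^{k_v}$ be a fractional ideal of $F$. For a large finite set $S$ of places, containing the archimedean ones, put
\[\epsilon_f(\sigma)=\prod_{v<\infty}\epsilon(\hf,\sigma_v,\psi_v),\qquad\LL_\n(\sigma)=\frac{L^S(1,\sigma^\vee\times\sigma\eta)}{L^S(n,\eta^n)}\prod_{v\in S,\ v<\infty}\LL_{k_v}(\sigma_v).\]
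The second number does not depend on $S$. It is non-zero when $\n$ is the conductor of $\sigma$, by Lemma \ref{cauchy} and \cite{sha81}.

We give unitary groups their Tamagawa measures. The factorization theorem \cite[Theorem 10.2]{flo12} says that for $x\in X_n(F)$, every factorizable $\varphi\in\pi$, and large $S$,
\begin{equation}\label{factor}
\int_{U_x(F)\bs U_x(\A)}\varphi(h)\,dh=c_0\,L^S(1,\sigma^\vee\times\sigma\eta)\prod_{v\in S}c_v\,\alpha_x^{\sigma_v}(W_v).
\end{equation}
The positive constants $c_0$ and $c_v$ account for the measures and do not depend on $\sigma$, $\varphi$ or $x$. For almost all $v$, the factor $c_v\alpha_x^{\sigma_v}(W_v)$ equals $L(1,\sigma_v^\vee\times\sigma_v\eta_v)$ on unramified data.

By Landherr's theorem, an adelic matrix $\mathbf x\in X_n(\A)$ has the form $x\cdot g$, with $x\in X_n(F)$ and $g\in G_n(\A_E)$, if and only if $\eta(\det\mathbf x)=1$. In that case put
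\[\mathcal P_{\mathbf x}(\varphi)=\int_{U_x(F)\bs U_x(\A)}\varphi(hg)\,dh.\]
Otherwise put $\mathcal P_{\mathbf x}(\varphi)=0$. Let $A(\n)$ be the set of $a\in A_{n-1}(\A_f)$ all of whose diagonal entries generate $\n$, with its probability measure.

\begin{theorem}\label{global}
There is $C>0$, depending only on $n$, $E/F$ and $\psi$, with the following property. For every $\sigma$ as above, every normalized newform $\varphi\in\pi$, every $\n$ and every $x_\infty\in X_n(F_\infty)$,
\[\int_{A(\n)}\chi_{n-1}(a)\,\mathcal P_{(x_\infty,\,a\oplus1)}(\varphi)\,da=\frac C2\sum_{\sigma'\in\{\sigma,\sigma\eta\}}\alpha_{x_\infty}^{\sigma'_\infty}(W_\infty)\,\epsilon_f(\sigma')^{n-1}\LL_\n(\sigma').\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{global} and \ref{3}]
For $\mathbf x\in X_n(\A)$, let $\alpha^\sigma_{\mathbf x}(\varphi)$ be the right side of \eqref{factor} with $\mathbf x_v$ in place of $x$. The second identity of Lemma \ref{scale} holds at archimedean places with the same proof. So $\alpha_{\mathbf x}^{\sigma\eta}=\eta(\det\mathbf x)\alpha^\sigma_{\mathbf x}$. By \eqref{factor} and equivariance, $\mathcal P_{\mathbf x}=\alpha^\sigma_{\mathbf x}$ when $\eta(\det\mathbf x)=1$. Hence, for all $\mathbf x$,
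\[\mathcal P_{\mathbf x}=\hf(\alpha^\sigma_{\mathbf x}+\alpha_{\mathbf x}^{\sigma\eta}).\]

For finite $v$, let $c_v'$ be the product of $c_v$, of the local constant $C_n$, and of the constant in Lemma \ref{psi}. The unramified case of Theorem \ref{1} shows that $c_v'=L(n,\eta_v^n)$ for almost all $v$. As $n\geq2$, the product
\[C=c_0\prod_{v\mid\infty}c_v\prod_{v<\infty}c'_v\]
converges to a positive number. Theorem \ref{allk}, applied at the finite places of $S$, gives
\[\int_{A(\n)}\chi_{n-1}(a)\,\alpha^\sigma_{(x_\infty,\,a\oplus1)}(\varphi)\,da=C\,\alpha_{x_\infty}^{\sigma_\infty}(W_\infty)\,\epsilon_f(\sigma)^{n-1}\LL_\n(\sigma).\]
Averaging this identity with the one for $\sigma\eta$ proves Theorem \ref{global}.

Under the hypothesis of Theorem \ref{3}, at each finite place one of $\sigma_v$ and $E_v/F_v$ is unramified. By Theorem \ref{1}, the integrand in the last display is then constant. At the point $\mathbf x=x\cdot g$ it equals $\chi_{n-1}(a)\mathcal P_{\mathbf x}(\varphi)$, and Theorem \ref{3} follows.
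\end{proof}

\begin{remark}
If $E/F$ is a CM extension, $x$ is totally definite and $W_\infty$ is fixed by $U_x(F_\infty)$, the period in Theorem \ref{3} is a finite weighted sum of values of $\varphi$. This is the situation of \cite{lo07}, now with level.
\end{remark}

\end{document}
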